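\documentclass[conference]{IEEEtran}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\bc}{{\bf c}}
\newcommand{\e}{{\bf e}}
\newcommand{\f}{{\bf f}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bv}{{\bf v}}
\newcommand{\x}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mH}{{\mathbb H}}
\newcommand{\mE}{{\mathbb E}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The Optimal Length of Shor-Style\\ Fault-Tolerant Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
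\maketitle

\begin{abstract}
Shor-style error correction measures one check at a time, while faults continue to hit the data and the outcomes.
Delfosse, Reichardt, and Svore showed that $O(d\log d)$ measurements suffice for a code of polynomial distance $d$, and conjectured that $O(d)$ suffice.
We prove that almost all stabilizer codes and binary linear codes of fixed rate need $\Theta(d\log d)$ measurements, even adaptively.
For stabilizer codes of rate at least $1/4$ the optimum is $(1+o(1))d\log_2 d$.
The proof combines data-syndrome codes with a sharp covering theorem for random codes.
\end{abstract}

\section{Introduction}
Fault-tolerant error correction has to diagnose an error with operations that create new errors.
In Shor's scheme \cite{Shor96} the stabilizers are measured one after another, and the duration of a correction cycle is set by the number of measurements.
For an $[[n,k,d]]$ code the original scheme uses $O((n-k)d^2)$ of them.

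In \cite{ALB16}, Ashikhmin, Lai, and Brun treated data errors and wrong syndrome bits as coordinates of a single \emph{data-syndrome} (DS) code, which they studied through duality and random ensembles; see also Fujiwara \cite{Fuji14}.
In that model, as in the theory of single-shot correction \cite{Bom15,Cam19}, the data do not change during a round of measurements.
Delfosse, Reichardt, and Svore \cite{DRS22} allowed data faults between measurements and proved that $O(d\log d)$ measurements suffice if $d\ge n^{\Omega(1)}$.
They left the lower bound open and conjectured that length $O(d)$ is achievable \cite[Conjecture~1]{DRS22}.
Short, adaptive, and explicit sequences were later constructed in \cite{DR20,TPB23,AM25}.
The best lower bound known to us is the Hamming bound $\Omega(d\log(n/d))$ for non-degenerate codes.
It already excludes length $O(d)$ when $d=o(n)$. The substance of the problem therefore lies in codes of linear distance, where this bound is only $\Omega(d)$ and is tight in the DS model.

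Here we show that the logarithm is necessary.
For almost all codes of any fixed rate, and for every $t<d/2$, the shortest protocol that tolerates $t$ faults has length $\Theta(t\log n)$.
For $t$ between a power of $\log n$ and a constant multiple of $n$, the length is $(2+o(1))t\log_2n$.
In the same range, it is $(1+o(1))(n-k+2t\log_2n)$ for the stronger notion of fault tolerance used in concatenation.
Adaptivity changes neither formula.

We begin by extending DS codes to faults that occur at any time.
We then sharpen the upper bound of \cite{DRS22} for arbitrary codes.
The main step comes next. For a random code, we show that $(1+o(1))L/\log_2 n$ faults can cancel the syndrome on \emph{any} block of $L$ checks, where $L$ is a suitable power of $\log n$.
This step uses the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao \cite{GGMT25}.
Last, we deduce the lower bounds.

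\section{Sequential Data-Syndrome Codes}
The conjecture in \cite{DRS22} is phrased for binary linear codes, so we treat these together with stabilizer codes.
Logarithms are binary, and all linear notions are over $\mF_2$.
Let $q\in\{2,4\}$ and $a=\log q$. For $\x,\x'\in\mF_q^n$ put
$$
\x*\x'=\begin{cases}\sum_i x_ix'_i,& q=2,\\[2pt] \Tr^{\mF_4}_{\mF_2}\big(\sum_i x_i\overline{x'_i}\big),& q=4.\end{cases}
$$
Let $C\subset\mF_q^n$ be a subspace of dimension $r=n-k$, with $k\ge1$. Its elements are called \emph{checks}.
If $q=2$, then $C^\perp$ is an $[n,k]$ linear code, and we set $C_0=\{{\bf 0}\}$.
If $q=4$, we require $C\subseteq C^\perp$, so that $C$ defines an $[[n,k]]$ stabilizer code \cite{CRSS98}, and we set $C_0=C$.
In both cases $C_0$ consists of the harmless errors, and $d$ is the least weight in $C^\perp\setminus C_0$.
We write $\cB_s$ for the set of vectors of weight at most $s$.

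A \emph{protocol} measures checks $\bg_1,\bg_2,\ldots\in C$ and then applies a correction $\bc\in\mF_q^n$.
The checks, the stopping time, and $\bc$ may all depend on the earlier outcomes.
The \emph{length} is the largest possible number of measurements.
A protocol is \emph{nonadaptive} if its sequence of checks is fixed.

A \emph{history} of a run with $m$ measurements is a tuple
$$
P=(\e_0,\f_1,\ldots,\f_m,\bz)\in(\mF_q^n)^{m+1}\times\mF_2^m .
$$
Here $\e_0$ is the input error, $\f_i$ is the data fault just before measurement $i$, and $z_i$ flips the outcome of that measurement.
The error and the outcome at step $i$ are
$$
\e_i=\e_0+\f_1+\cdots+\f_i,\qquad y_i=\bg_i*\e_i+z_i .
$$
The number of internal faults, or \emph{cost}, of $P$ is
$$
s_P=\sum_{i=1}^m\max\{\wt(\f_i),z_i\}.
$$
Thus one fault may both damage a qubit and flip an outcome.
We call $P$ \emph{light} if $\wt(\e_0)+s_P\le t$.

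Let $1\le t<d/2$. Following \cite{DRS22,DR20}, a protocol is \emph{$t$-fault-tolerant} if
\begin{equation}\label{eq:F1}
\e_m+\bc\in C_0+\cB_{s_P}\quad\mbox{for every light }P.
\end{equation}
It is \emph{strongly $t$-fault-tolerant} \cite{AGP06,TPB23} if, in addition,
\begin{equation}\label{eq:F2}
\e_m+\bc\in C^\perp+\cB_{s_P}\quad\mbox{whenever }s_P\le t.
\end{equation}
Denote the least lengths of such protocols by $m(C,t)$ and $m^+(C,t)$, respectively.

In \cite{DRS22} data faults follow the measurements, and outcome flips are charged separately. Our results hold under that convention as well.
For the upper bounds, moving $\f_i$ across measurement $i$ changes only $z_i$ and preserves $s_P$, and charging more for a history only weakens (\ref{eq:F1}) and (\ref{eq:F2}).
The lower bounds use only histories with $\bz={\bf 0}$, in which $\f_1$ may be counted as part of the input.

Suppose the checks are fixed. Let $H$ have rows $\bg_1,\ldots,\bg_m$, and let $H^{(i)}$ be $H$ with its first $i-1$ rows replaced by zeros.
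Then $\by$ is the syndrome of $P$ with respect to the matrix
\begin{equation}\label{eq:H}
[\,H\ \ H^{(1)}\ \cdots\ H^{(m)}\ \ I_m\,].
\end{equation}
The histories with $\by={\bf 0}$ form a mixed-alphabet code, which we call a \emph{sequential DS code}.
Deleting the middle blocks of (\ref{eq:H}) leaves the DS matrix $[H\ I_m]$ of \cite{ALB16}.

\section{Upper Bounds for Unrestricted Codes}
In this section $C$ is arbitrary and may be degenerate.
The use of random checks is due to \cite{DRS22}, and the condition below is a variant of the circuit distance condition in \cite{DRS22,AM25}.
We give a complete argument because we need the leading constant and the strong form.

\subsection{Decoding}
Call $\bg_1,\ldots,\bg_m$ \emph{merging} if every word $P$ of the sequential DS code with $\wt(\e_0)+s_P\le2t$ has $\e_i\in C^\perp$ for some $1\le i\le m$.
Call the sequence \emph{strongly merging} if this holds for every word with $s_P\le 2t$.

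\begin{lemma}\label{lem:dec}
A (strongly) merging sequence, with a suitable choice of corrections, is (strongly) $t$-fault-tolerant.
\end{lemma}
\begin{IEEEproof}
Fix $\by$. Let $\cP$ be the set of histories with outcome $\by$ that are light or, in the strong case, have cost at most $t$. We may assume that $\cP$ is nonempty.
Write $s_P(i,j)$ for the cost of steps $i+1,\ldots,j$ of $P$.

The sum of two members $P,Q$ of $\cP$ is a word of the sequential DS code, and cost is subadditive.
Hence $P$ and $Q$ \emph{meet} at some step $i$, meaning that $\e_i^P+\e_i^Q\in C^\perp$.
Let $P|_iQ$ consist of the input and the first $i$ steps of $P$, followed by the remaining steps of $Q$. This history also has outcome $\by$.

Choose $O\in\cP$ of least cost, and set $\bc=\e_0^O$. If $P\in\cP$ meets $O$ at $i$, then
$$
s_O(0,i)\le s_P(0,i).
$$
Otherwise $s_O\le s_P$ would give $s_O(i,m)<s_P(i,m)$. Then $P|_iO$ would have the input of $P$ and cost less than both $P$ and $O$, so it would be a cheaper member of $\cP$. Now
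$$
\e_m^P+\bc=(\e_i^P+\e_i^O)+(\e_m^P+\e_i^P)+(\e_i^O+\e_0^O).
$$
The last two terms have total weight at most $s_P(i,m)+s_O(0,i)\le s_P$, and the first term lies in $C^\perp$.
In the ordinary case the first term has weight at most $2t<d$, so it lies in $C_0$ and (\ref{eq:F1}) follows.

In the strong case we have proved (\ref{eq:F2}).
For (\ref{eq:F1}), suppose that $\cP$ has a light member $Q$, which meets $O$ at $j$.
Adding an element of $C^\perp$ to the input of $O$ changes neither its outcome nor its cost, so we may choose $O$ with $\e_j^O=\e_j^Q$.
Let $P\in\cP$ be light and meet $O$ at $i$.
Comparing $O$ with $O|_iP$ and $O|_jQ$ gives $s_O(i,m)\le s_P(i,m)$ and $s_O(j,m)\le s_Q(j,m)$. Therefore
\begin{align*}
\wt(\e_i^P+\e_i^O)&\le\wt(\e_i^P)+\wt(\e_j^Q)+s_O(\min\{i,j\},m)\\
&\le2t,
\end{align*}
and again $\e_i^P+\e_i^O\in C_0$.
\end{IEEEproof}

\subsection{Random Measurement Sequences}
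\begin{theorem}\label{thm:upper}({\bf Upper bound.})
For every code and every $1\le t<d/2$, nonadaptive protocols achieve
\begin{align*}
m(C,t)&\le 2t\log n+2t\log\log n+18t,\\
m^+(C,t)&\le r+2t\log n+2t\log(r/t+\log n)+18t.
\end{align*}
\end{theorem}
\begin{IEEEproof}
Choose $\bg_1,\ldots,\bg_m$ independently and uniformly from $C$.
A fixed history with $\e_i\notin C^\perp$ for all $i\ge1$ has $\by={\bf 0}$ with probability $2^{-m}$.

At most $3n+m(6n+1)\le10nm$ histories have $\wt(\e_0)+s_P=1$.
A history with $\wt(\e_0)+s_P\le2t$ is a sum of at most $2t$ distinct such histories. The number of these sums is at most
$$
\sum_{i\le2t}\binom{10nm}{i}\le(14nm/t)^{2t}.
$$
In the strong case $\e_0$ is arbitrary, but only its coset modulo $C^\perp$ matters. This contributes a factor $2^r$.

Put $r'=0$ in the ordinary case and $r'=r$ in the strong case. By the union bound and Lemma~\ref{lem:dec}, it suffices to have
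$$
m>r'+2t\log(14nm/t).
$$
Let $u=r'/t+\log n\ge1$ and $m=\lceil r'+2t\log(nu)+17t\rceil$.
Then $m/t\le22u$, and the inequality holds because $2\log(14\cdot22)<17$.
\end{IEEEproof}

Since $(\log u)/u\to0$, the two bounds are $(2+o(1))t\log n$ and $(1+o(1))(r+2t\log n)$, uniformly in $t$.
In the DS model, where all $\f_i$ vanish, the same proof has $3n+m$ in place of $10nm$ and gives length $O(t\log(n/t))$.
A better lower bound must therefore exploit the middle blocks of (\ref{eq:H}).

\section{Random Codes}
From now on fix $q$ and $R\in[0,1)$, with $R>0$ if $q=2$. Let $n\to\infty$ with $k\ge1$ and $k/n\to R$.
Choose $C$ uniformly among the subspaces of dimension $r$, restricted to self-orthogonal ones if $q=4$.
A property holds for \emph{almost all} codes if its probability tends to $1$.

The function
$$
h(x)=-x\log x-(1-x)\log(1-x)+x\log(q-1)
$$
increases from $0$ to $a$ on $[0,1-1/q]$, and $|\cB_{xn}|=2^{nh(x)+o(n)}$ in this range.
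Put $\kappa=a-1+R$, so that $an-r=(\kappa+o(1))n$. Define $\delta$, $\omega$, and $\eta$ by
$$
h(\delta)=1-R,\qquad h(\omega)=\kappa,\qquad \eta=(\kappa-a\omega)/8 .
$$
Concavity of $h$ gives $h(\omega)>a\omega$, so $0<\eta<1$.

\subsection{Weights}
The first lemma collects standard facts.
\begin{lemma}\label{lem:rand}
\begin{enumerate}
\item Any $j$ fixed linearly independent vectors all lie in $C$ with probability at most $2^{-j(an-r)+j^2}$.
\item For almost all codes, every nonzero check has weight at least $(\omega-o(1))n$, and $d\ge(\delta-o(1))n$.
\item If $R>0$, almost all codes have $d\le(\delta+o(1))n$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The ensemble is invariant under the general linear group if $q=2$, and under the symplectic group if $q=4$.
The former is transitive on independent $j$-tuples. By Witt's theorem, the latter is transitive on independent $j$-tuples with prescribed inner products.
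So the probability in 1), when nonzero, equals
$$
\prod_{i=0}^{j-1}\frac{2^r-2^i}{2^n-2^i}\quad\mbox{or}\quad\prod_{i=0}^{j-1}\frac{2^r-2^i}{2^{2n-i}-2^i},
$$
respectively. This proves 1).
A nonzero vector lies in $C^\perp$ with probability $p=(2^{an-r}-1)/(2^{an}-1)\le2^{-r}$. Now 2) follows from the union bound.

For 3), two distinct nonzero vectors both lie in $C^\perp$ with probability equal to the fraction of pairs in their orbit that lie in $C^\perp$.
For $q=2$ this is at most $p^2$.
For $q=4$ the proportion of pairs with inner product $1$ is $(1-4^{-k})/2$ in $C^\perp$ and $(1-4^{-n})/2$ in $\mF_4^n$. As $k\to\infty$, the probability is $(1+o(1))p^2$ for both orbits.
By Chebyshev's inequality, for fixed $\epsilon>0$ almost all codes have a nonzero vector in $C^\perp\cap\cB_{(\delta+\epsilon)n}$.
For small $\epsilon$ it lies outside $C_0$: if $q=4$, this follows from 2) and $\delta<\omega$.
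\end{IEEEproof}

\subsection{Columns of a Block of Checks}
Set $\ell=\log n$, let $T$ be the least power of two with $T\ge\ell^{46/\eta}$, and put
\begin{equation}\label{eq:par}
L=\lceil T\ell^4\rceil,\qquad M=\lfloor n/L^3\rfloor .
\end{equation}
Thus $L$ is polylogarithmic in $n$.
For checks $\bg_1,\ldots,\bg_j$ and a set $J$ of positions, define the syndrome map and the set of \emph{columns} by
\begin{align*}
\varphi(\e)&=(\bg_1*\e,\ldots,\bg_j*\e),\\
A&=\{\varphi(\e):\wt(\e)\le1,\ \supp\e\subseteq J\}.
\end{align*}
Note that $0\in A$.

The protocol chooses its checks with full knowledge of $C$, so $A$ is far from a random set.
We show that $A$ still cannot lie in a sparse set with a short description.
This use of short descriptions follows the container method \cite{KW82}; see \cite{CDM24} for a related argument on random Cayley graphs.

Call a subset of $\mF_2^L$ \emph{simple} if it, or its complement, is a sumset $A_1+\cdots+A_p$ with $p\le L$ and $1\le|A_i|\le M$.
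For simple sets $Z$ and $W$, let
$$
\Sigma(Z,W)=\{x\in\mF_2^L:|(Z+x)\setminus W|\le|Z|/L\}.
$$
Call a nonempty set $\Sigma\subseteq\mF_2^L$ \emph{spread} if $|\pi(\Sigma)|\ge2^{\eta j}$ for every $j$ and every linear surjection $\pi:\mF_2^L\to\mF_2^j$.

\begin{lemma}\label{lem:spread}
Fix $0\le\sigma<\omega$. Almost all codes have the following property.
For all independent $\bg_1,\ldots,\bg_L\in C$, all $J$ with $|J|\ge(1-\sigma)n$, and all simple $Z,W$ with $A\subseteq\Sigma(Z,W)$, the set $\Sigma(Z,W)$ is spread.
\end{lemma}
\begin{IEEEproof}
The map $\pi\varphi$ is the syndrome map of $j$ independent checks. Its column set $\pi(A)$ lies in $S=\pi(\Sigma(Z,W))$.
By Lemma~\ref{lem:rand}, we may assume that no nonzero check vanishes on $J$. Then $|S|\ge2$ for $j\ge1$, which settles $j\le1/\eta$.

Let $1/\eta<j\le L$. Fix $J$ and a set $S\subseteq\mF_2^j$ with $|S|<2^{\eta j}$.
A $j$-tuple of vectors is determined by the values of its syndrome map on a basis of $\mF_q^n$ consisting of $an$ vectors of weight one.
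So at most $2^{\eta jan}2^{ja\omega n}$ tuples have all their columns on $J$ in $S$.
By Lemma~\ref{lem:rand}, the probability that $C$ contains an independent such tuple is at most
$$
2^{-jn(\kappa-a\omega-a\eta-o(1))}\le2^{-4\eta jn}\le2^{-4n}.
$$
There are at most $2^{L^2M+1}$ simple sets, since we may repeat elements and pad a sum with $\{0\}$.
There are at most $L2^{L^2}$ maps $\pi$.
Hence only $2^{o(n)}$ sets $S$ arise, and this family does not depend on $C$.
A union bound over these sets and the at most $2^n$ choices of $J$ completes the proof.
\end{IEEEproof}

\section{Covering Radius of a Block}
Write $\mH$ for Shannon entropy.
We use the following theorem, which is the case of two identically distributed variables in \cite[Theorem~1.8]{GGMT25}.

\begin{theorem}\label{thm:PFR}({\bf Gowers--Green--Manners--Tao.})
Let $Y,Y'$ be independent, identically distributed random variables in $\mF_2^L$.
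There is a subspace $U$ such that, for $\xi$ uniform on $U$ and independent of $Y$,
$$
2\mH(Y+\xi)-\mH(Y)-\dim U\le11\big(\mH(Y+Y')-\mH(Y)\big).
$$
\end{theorem}

\subsection{Growth of Entropy}
Applying Theorem~\ref{thm:PFR} under repeated doubling is a known way to obtain Bogolyubov-type statements with many summands, cf.\ \cite{GGMT26}.
The theorem was used in coding theory, for Reed--Muller codes, in \cite{ASSV24}.
We need the following version of the argument.

\begin{lemma}\label{lem:ent}
If $\Sigma$ is spread, there are independent $\Sigma$-valued random variables $X_1,\ldots,X_T$ with
$$
\mH(X_1+\cdots+X_T)\ge L-L/\ell^2 .
$$
\end{lemma}
\begin{IEEEproof}
Let $\mu_i$ be the largest entropy of a sum of $i$ independent $\Sigma$-valued variables. It is nondecreasing in $i$.
Let $Y$ attain $\mu_i$, and put $\Delta=\mu_{2i}-\mu_i$.
Take $U$ and $\xi$ from Theorem~\ref{thm:PFR}, and let $\pi$ be the quotient map modulo $U$.
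The nonnegative numbers $\mH(Y+\xi)-\dim U$ and $\mH(Y+\xi)-\mH(Y)$ have sum at most $11\Delta$.
Since $\mH(Y+\xi)=\dim U+\mH(\pi Y)$, we get
$$
\mH(\pi Y)\le11\Delta,\qquad \dim U\le\mu_i+11\Delta .
$$
Let $X$ be $\Sigma$-valued and independent of $Y$, with $\pi X$ uniform on $\pi(\Sigma)$. Then
\begin{align*}
\mu_{2i}&\ge\mH(Y+X)\\
&\ge\mH(\pi(Y+X))+\mH\big(Y+X\mid\pi(Y+X),X\big)\\
&\ge\mH(\pi X)+\mH(Y)-\mH(\pi Y)\\
&\ge\eta(L-\mu_i-11\Delta)+\mu_i-11\Delta .
\end{align*}
Hence $23\Delta\ge\eta(L-\mu_i)$, that is,
$$
L-\mu_{2i}\le(1-\eta/23)(L-\mu_i).
$$
After $\log T$ doublings, $L-\mu_T\le LT^{-\eta/23}\le L/\ell^2$.
\end{IEEEproof}

It follows that a simple set which the columns fail to expand must be large.
\begin{lemma}\label{lem:exp}
Suppose that $C$ has the property in Lemma~\ref{lem:spread}, and let $A$ be a column set as there.
If $Z\ne\emptyset$ and $W$ are simple and $A\subseteq\Sigma(Z,W)$, then
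\begin{equation}\label{eq:exp}
L-\log|Z|\le\frac{L}{\ell^2}+T\Big(\log\frac{|W|}{|Z|}+2\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Take $X_1,\ldots,X_T$ from Lemma~\ref{lem:ent} for the spread set $\Sigma(Z,W)$. Let $V$ be uniform on $Z$ and independent of them.
The sum $V+X_i$ falls outside $W$ with probability at most $1/L$. Conditioning on whether it does gives
$$
\mH(V+X_i)\le\log|W|+2 .
$$
For independent $V,X,X'$, the data processing inequality $I(X;V+X+X')\le I(X;V+X)$ reads
$$
\mH(V+X+X')-\mH(V+X')\le\mH(V+X)-\mH(V).
$$
This is the Kaimanovich--Vershik inequality \cite{KV83}. Using it $T$ times, we obtain
$$
\mH\Big(V+\sum_iX_i\Big)\le\log|Z|+T\Big(\log\frac{|W|}{|Z|}+2\Big).
$$
The left side is at least $\mH(\sum_iX_i)\ge L-L/\ell^2$.
\end{IEEEproof}

\subsection{The Covering Theorem}
\begin{theorem}\label{thm:cover}({\bf Covering theorem.})
Fix $0\le\sigma<\omega$. There is an integer $\rho=(1+o(1))L/\log n$ such that almost all codes have the following property.
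For any $L$ or fewer checks, any $J$ with $|J|\ge(1-\sigma)n$, and any $\e\in\mF_q^n$, some $\f\in\cB_\rho$ supported on $J$ has the same syndrome as $\e$ on these checks.
\end{theorem}
\begin{IEEEproof}
Assume that $C$ satisfies Lemma~\ref{lem:rand}, part 2), and Lemma~\ref{lem:spread}, and that $n$ is large.
Since $r\ge L$, we may enlarge the span of the checks and assume that they are $L$ independent vectors.
Put $\gamma=(\omega-\sigma)/2$ and $\rho=p_1+p_2+p_3$, where
$$
p_1=\Big\lceil\frac{L}{\log(M/L)}\Big\rceil,\quad
p_2=\Big\lceil\frac{6L}{\gamma\ell^2}\Big\rceil,\quad
p_3=\Big\lceil\frac{L}{\ell^2}\Big\rceil .
$$
By (\ref{eq:par}), $\rho=(1+o(1))L/\ell<L$ and $L^2\le M$.
It suffices to show that every element of $\mF_2^L$ is a sum of at most $\rho$ elements of $A$.
We build a sumset $Z$ of small subsets of $A$ in three stages, starting from $Z=\{0\}$.

\emph{Stage 1: reaching density $2^{-2L/\ell^2}$.}
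Given $Z$, start with $A'=\{0\}$. While $|A'|<M$ and some $x\in A$ satisfies
$$
|(Z+x)\setminus(Z+A')|>|Z|/L,
$$
add $x$ to $A'$.
If $|A'|$ reaches $M$, then $|Z+A'|\ge(M/L)|Z|$. In this case replace $Z$ by $Z+A'$ and repeat.
There can be at most $p_1$ replacements.
So at some point the selection stops with $|A'|<M$.
Then $Z$ and $W=Z+A'$ are simple, $|W|\le n|Z|$, and $A\subseteq\Sigma(Z,W)$. By (\ref{eq:exp}),
$$
L-\log|Z|\le L/\ell^2+T(\ell+2)\le2L/\ell^2 .
$$

\emph{Stage 2: covering almost everything.}
Here we use the Fourier duality that underlies the MacWilliams identities.
Let $\bv$ have a uniform element of $\mF_q$ at a uniform position of $J$, and zeros elsewhere.
For $0\ne u\in\mF_2^L$, the check $\bg=\sum_iu_i\bg_i$ has at least $\gamma n$ nonzero entries in $J$. Hence
$$
\mE(-1)^{u\cdot\varphi(\bv)}=1-\frac{|J\cap\supp\bg|}{|J|}\le1-\gamma .
$$
Let $\alpha=|Z|/2^L$ and $\widehat Z(u)=2^{-L}\sum_{x\in Z}(-1)^{u\cdot x}$. By Parseval's identity,
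\begin{align*}
2^{-L}\,\mE|Z\cap(Z+\varphi(\bv))|&=\sum_u\widehat Z(u)^2\,\mE(-1)^{u\cdot\varphi(\bv)}\\
&\le\alpha^2+(1-\gamma)(\alpha-\alpha^2).
\end{align*}
So for some $x\in A$ the set $Z+\{0,x\}$ has density at least $\alpha+\gamma\alpha(1-\alpha)$.
Replacing $Z$ by this set multiplies $\alpha/(1-\alpha)$ by at least $1+\gamma\ge2^\gamma$, unless the density becomes $1$, in which case we are done.
After $p_2$ replacements, the complement $W_0$ of $Z$ satisfies
\begin{equation}\label{eq:W0}
|W_0|\le2^{L-4L/\ell^2}.
\end{equation}

\emph{Stage 3: covering everything.}
Suppose that $b$ is not a sum of at most $\rho$ elements of $A$.
For $0\le i<p_3$ we choose a set $A_i'\subseteq A$ containing $0$ and put
$$
W_{i+1}=\bigcap_{x\in A_i'}(W_i+x).
$$
This is the complement of $Z+A_0'+\cdots+A_i'$, so it contains $b$ for every choice of these sets.
To choose $A_i'$, start from $\{0\}$, and keep adding any $x\in A$ that removes more than a fraction $1/L$ of the current intersection.
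Since $(1-1/L)^{L^2}<2^{-L}$, fewer than $L^2$ elements are added. Thus $W_{i+1}$ is simple.
At the end every $x\in A$ satisfies
$$
|(W_{i+1}+x)\setminus W_i|=|W_{i+1}\setminus(W_i+x)|\le|W_{i+1}|/L,
$$
so $A\subseteq\Sigma(W_{i+1},W_i)$.

The sets $W_0\supseteq\cdots\supseteq W_{p_3}$ are nonempty. Hence $\log(|W_i|/|W_{i+1}|)\le L/p_3\le\ell^2$ for some $i$. For this $i$, (\ref{eq:exp}) gives
$$
L-\log|W_{i+1}|\le L/\ell^2+T(\ell^2+2)\le3L/\ell^2,
$$
which contradicts (\ref{eq:W0}).
\end{IEEEproof}

The value of $\rho$ is asymptotically optimal, because covering requires $2^L\le|\cB_\rho|\le(qn)^\rho$.

\section{Lower Bounds for Adaptive Protocols}
Theorem~\ref{thm:cover} says that one fault can pay for about $\log n$ measurements.
We gain a further factor of two from a pair of histories that take turns imitating each other, a familiar device in coding with feedback.

\begin{theorem}\label{thm:lower}({\bf Lower bound.})
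Fix $0<\theta<\omega/q$. For almost all codes, uniformly over $L\le t\le\theta n$ with $t<d/2$,
\begin{align*}
m(C,t)&\ge(2-o(1))\,t\log n,\\
m^+(C,t)&\ge(1-o(1))(r+2t\log n).
\end{align*}
\end{theorem}
\begin{IEEEproof}
Apply Theorem~\ref{thm:cover} with $\sigma=2\theta$, and let $N=\lfloor(t-1)/\rho\rfloor$.
Since $t\ge L$, we have $NL=(1-o(1))t\ell$.

Suppose that a $t$-fault-tolerant protocol has length at most $2NL$.
We construct histories $P$ and $Q$ with the same outcomes and with no outcome flips.
The input of $P$ is zero, and the input of $Q$ has weight one.
Let $\x$ denote the sum of their current errors.
Divide time into $2N$ blocks of $L$ steps, and end the construction when the protocol stops.

In each of the first $N$ blocks, $P$ has no faults.
Given the common past, running the protocol on $P$ determines the checks of the block.
By Theorem~\ref{thm:cover}, some $\f\in\cB_\rho$, with support disjoint from that of $\x$, has the same syndrome as $\x$ on these checks.
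Insert $\f$ into $Q$ at the first step of the block.
The new sum $\x+\f$ is orthogonal to all these checks. Step by step, $Q$ therefore produces the same outcomes as $P$ and leads to the same checks.
In the last $N$ blocks do the same with $P$ and $Q$ interchanged.
Throughout, $\wt(\x)\le1+2N\rho<2t\le\sigma n$, so Theorem~\ref{thm:cover} does apply.

Both histories have cost at most $t-1$, so both are light. By disjointness of the supports, at the end
$$
\wt(\x)=1+s_P+s_Q .
$$
The two histories receive the same correction.
By (\ref{eq:F1}), there is $\x'$ of weight at most $s_P+s_Q$ with $\x+\x'\in C_0$.
This element of $C_0$ is nonzero and has weight less than $4t$.
For $q=2$ that is impossible. For $q=4$ it contradicts Lemma~\ref{lem:rand}, because $4\theta<\omega$.
Thus $m(C,t)>2NL$, which is the first claim.

If $t>n/\sqrt\ell$, then $r=o(t\ell)$ and the second claim follows from the first.
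Otherwise $|\cB_{4t}|=2^{o(n)}$, and
$$
m_0=r-\lceil\log|\cB_{4t}|\rceil-1=(1-o(1))r .
$$
Suppose that a strongly $t$-fault-tolerant protocol has length at most $m_0+2NL$.
Consider the checks made in its first $m_0$ steps when all outcomes are zero.
The vectors orthogonal to them fill at least $2^{r-m_0}>|\cB_{4t}|$ cosets of $C^\perp$. So one such vector $\e$ lies outside $C^\perp+\cB_{4t}$.

Give $P$ and $Q$ the inputs ${\bf 0}$ and $\e$, and no faults in the first $m_0$ steps.
Then continue with $2N$ blocks as above, now allowing $\f$ to use all positions.
At the end $\x\in\e+\cB_{2t}$, whereas (\ref{eq:F2}) gives $\x\in C^\perp+\cB_{2t}$.
This contradicts the choice of $\e$.
\end{IEEEproof}

Combining the two bounds gives our main result.
\begin{theorem}\label{thm:main}({\bf Optimal length.})
Fix $0<\theta<\omega/q$ and let $\beta=46/\eta+5$. Almost all codes have the following properties.
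\begin{enumerate}
\item For all $1\le t<d/2$, we have $m(C,t)=\Theta(t\log n)$.
\item If also $(\log n)^\beta\le t\le\theta n$, then
\begin{align*}
m(C,t)&=(2+o(1))\,t\log n,\\
m^+(C,t)&=(1+o(1))(n-k+2t\log n).
\end{align*}
\end{enumerate}
The same formulas hold if only nonadaptive protocols are allowed.
\end{theorem}
\begin{IEEEproof}
The upper bounds are given by Theorem~\ref{thm:upper}.
Since $L\le\ell^\beta$, Theorem~\ref{thm:lower} gives 2), and also 1) for $L\le t\le\theta n$.
For $t>\theta n$, use $m(C,t)\ge m(C,\lfloor\theta n\rfloor)$ and $t<n/2$.
For $t<L$, the inputs of weight $t$ lie in distinct cosets of $C_0$, by Lemma~\ref{lem:rand}.
Without internal faults they must produce distinct outcomes, so $m(C,t)\ge\log\binom nt=(1-o(1))t\log n$.
\end{IEEEproof}

\begin{corollary}\label{cor:conj}
Let $t=\lfloor(d-1)/2\rfloor$. Almost all codes have $d=\Theta(n)$ and $m(C,t)=\Theta(d\log d)$.
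In particular, Conjecture~1 of \cite{DRS22} is false even for codes of linear distance.
If $q=2$ and $R>1/2$, or if $q=4$ and $R\ge1/4$, then for almost all codes both $m(C,t)$ and $m^+(C,t)$ equal
$$
(1+o(1))\,d\log d .
$$
\end{corollary}
\begin{IEEEproof}
By Lemma~\ref{lem:rand} and Theorem~\ref{thm:main}, it remains to check that $\delta/2<\omega/q$ in the two stated cases, so that $\theta$ can be chosen between these numbers.
For $q=2$ this is equivalent to $R>1/2$.
For $q=4$ we have $h(0.128)>3/4$ and $h(0.26)<5/4$, so $R\ge1/4$ gives $\delta<0.128$ and $\omega>0.26$.
\end{IEEEproof}

\begin{example}
A typical stabilizer code of rate $1/2$ has $d\approx0.074n$.
In the DS model it can be corrected to full distance with $O(n)$ measurements.
With data faults between measurements, the optimum is asymptotically about $0.074\,n\log n$, the equivalent of $0.15\log n$ rounds of $n-k$ checks.
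\end{example}

The logarithm does not depend on the exact form of (\ref{eq:F1}).
\begin{corollary}\label{cor:mask}
For almost all codes the following holds for all $s\ge L$.
If a protocol has length at most $\lfloor s/\rho\rfloor L=(1-o(1))s\log n$, then for \emph{every} input error some history of cost at most $s$ makes all outcomes zero.
\end{corollary}
\begin{IEEEproof}
Divide the checks on the all-zero branch into blocks of $L$. At the start of each block, use Theorem~\ref{thm:cover} with $\sigma=0$ to cancel the syndrome of the current error.
\end{IEEEproof}

\section{Discussion}
For a typical code, wrong outcomes change the number of measurements by at most a constant factor, while data faults between measurements cost a factor of order $\log n$.
By Corollary~\ref{cor:mask}, a protocol of length $O(n)$ cannot even detect an input error in the presence of $O(n/\log n)$ well-placed faults.
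These bounds concern worst-case faults and sequential measurement of checks. They do not apply to Steane- or Knill-style extraction, which uses encoded ancillas.

The order of $m(C,t)$ is determined for all $t$, but its leading constant is not determined outside the range in Theorem~\ref{thm:main}. The missing cases are very small $t$ and, at low rates, $t$ above about $\omega n/q$.
The exponent $\beta$ is large, so the lower bound is of asymptotic interest only.
It remains open to exhibit an explicit code of linear distance that needs $\Omega(d\log d)$ measurements, and to attain the optimal length with an efficient decoder.

\end{document}
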